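\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\boxop}{\square\mathsf{p}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Linf}{L_\infty}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hor}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\emp}{\varnothing}
\newcommand{\ha}{\hat a}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}

\title{Higher Gerstenhaber brackets from a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

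\begin{document}

\begin{abstract}
Dinh Van, Hermans and Lowen defined higher Gerstenhaber brackets on a totalised box operad as signed sums of thin-quadratic stackings. Their proof of the $\Linf$-relations pairs off composite stackings in six cases. We give a short proof which needs no such pairing. Rows of boxes form an associative algebra, in which the sum of all forests is the geometric series in the sum of the connected ones, and the relations follow by differentiating this series. The proof works over any commutative ring and with the original signs. It also shows that the original statement omits a unary bracket, supported on boxes of size $(0,0,0)$. Without this bracket the relations hold whenever no input has that size, but they fail in general.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Gerstenhaber and Voronov \cite{GV} showed that the Lie bracket on the Hochschild complex of an algebra exists before any multiplication is chosen: it is defined on every linear nonsymmetric operad, and a multiplication is a Maurer--Cartan element for it. For diagrams of algebras and for prestacks, the bracket has to be replaced by an $\Linf$-structure. Such structures were obtained from minimal models \cite{FMY}, by derived brackets \cite{FZ,BF}, by homotopy transfer \cite{DL}, and from operad actions \cite{Haw,DHL22}.

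In \cite{DHL}, Dinh Van, Hermans and Lowen carried the viewpoint of \cite{GV} over to prestacks. Operads are replaced by \emph{box operads}, the algebras over an $\N^3$-coloured operad $\boxop$. In a graded totalisation $\boxop_{\td}$ they define \emph{higher Gerstenhaber braces} $P_n$, as signed sums of so-called thin-quadratic stackings of $n$ boxes. Their main theorem \cite[\S 3.3]{DHL} asserts that the antisymmetrisations $L_n$ of the $P_n$ define a morphism $\Linf\to\boxop_{\td}$. The identities to be proved are
\begin{equation}\label{eqmain}
\sum_{\sigma\in\Sigma_n}\ \sum_{k+l=n+1}\ \sum_{j=1}^{k}(-1)^{(k-1)l+(j-1)(l-1)}(-1)^{\sigma}\,(P_k\circ_jP_l)^{\sigma}=0 .
\end{equation}
The proof in \cite{DHL} finds a partner for each composite stacking, in six cases, and an appendix checks that partners have opposite signs. Hermans uses the same argument for the cobar construction of a box cooperad \cite{Her}. The purpose of this paper is to prove \eqref{eqmain} by a short calculation in an associative algebra.

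The statement needs one correction. In \cite{DHL} the sum runs over $k,l\geq2$, and $\boxop_{\td}$ has zero differential. There is however exactly one thin-quadratic stacking with a single box, that box having size $(0,0,0)$. It defines a unary brace $P_1$, and we prove \eqref{eqmain} with $k,l\geq 1$ (Theorem \ref{thmmain}). On all components with no input of size $(0,0,0)$, the terms containing $P_1$ vanish and we recover the statement of \cite{DHL} as it stands (Corollary \ref{cormain}). On the other components that statement is false (Example \ref{exfail}), so $P_1$ cannot be left out.

Let us describe the proof. In \S\ref{parbox} we note that rows of boxes form an associative algebra under stacking, and we show that a forest of non-thin boxes splits uniquely into connected layers. This is the only combinatorial input. In \S\ref{parbrackets} we take a generic thin box $a$ and a generic non-thin box $\phi$. Let $E$ be the sum of all forests made of $\phi$, and $C$ the sum of the connected ones. The splitting says that
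\[
E=(\one-C)^{-1}.
\]
The braces are encoded by the derivation $Qa=-a\ha$, $Q\phi=\phi\ha-aC$, where $\ha$ is the sum of the rows with one entry $a$ and units elsewhere, and \eqref{eqmain} follows from $Q^2=0$. It is hard to see directly how $Q$ acts on connected forests. But $E$ satisfies a simple recursion, which gives $QE=E\ha-\ha E$ in a few lines. The same equation then holds for $C=\one-E^{-1}$, and $Q^2=0$ follows at once. In \S\ref{parunary} we discuss $P_1$. In Appendix \ref{appsign} we recognise the signs of \cite{DHL} as the structure constants of a box operad of rank one, so that their coherence needs no calculation.

We end with the origin of the ingredients. From \cite{DHL} we take the definitions, including the signs, but no results. The lowest connected layer above a box already occurs in the last of their six cases, and a connected twisted complex occurs in \cite{Her}. Box operads are a kind of fc-multicategory, or virtual double category \cite{Lei,CS}, and rows are the cells of the strict double category which this generates, cf.\ \cite{DPP,CS}. The elements $\ha$ and $E$ imitate the coderivations and morphisms of a tensor coalgebra, cf.\ \cite{Sta}. Encoding $\Linf$-relations by a square-zero derivation is standard, and so is the inversion of a geometric series to isolate indecomposable objects. A unary bracket similar to $P_1$ occurs in the derived bracket construction, see \cite[\S 1]{FZ}.

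\medskip
\noindent\emph{Conventions.} The ground ring $\Bbbk$ is commutative and $0\in\N$. Modules are $\mathbb Z$-graded, $|x|$ is the degree of $x$, and the Koszul sign rule applies. References to \cite{DHL} are to its arXiv version.

\section{Box operads}\label{parbox}

In \S\ref{subrows} we recall box operads, in a form which displays the algebra of rows. In \S\ref{subforests} we introduce forests and their horizontal graphs, and in \S\ref{sublayers} we split a forest into layers.

\subsection{Rows of boxes}\label{subrows}

A \emph{size} is a triple $c=(p,q,r)\in\N^3$. We picture a box with $q$ inputs on top, one output at the bottom, left height $p$ and right height $r$. The size is \emph{thin} if $p=r=0$, \emph{non-thin} if $p,r>0$, and \emph{semi-thin} otherwise.

Let $B=(B(c))_{c\in\N^3}$ be a collection of graded modules. A \emph{row} of length $n\geq1$ is a tensor
\[
x_1*\dots*x_n,\qquad x_i\in B(p_{i-1},q_i,p_i).
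\]
It has left height $p_0$, right height $p_n$, and $\sum q_i$ inputs. For each $h\in\N$ there is also an empty row $\emp_h$, of length and degree $0$, with no inputs and with both heights equal to $h$. The \emph{juxtaposition} $U*W$ of two rows is their concatenation if the right height of $U$ equals the left height of $W$, and is zero otherwise.

\begin{mydef}
A (graded) \emph{box operad} is a collection $B$ with a unit $\eta\in B(0,1,0)$ and a composition, both of degree $0$. The composition sends $x\in B(p,n,r)$ and a row $W$ of length $n$, with heights $p_0,p_n$ and $q$ inputs, to an element
\[
xW\in B(p+p_0,\,q,\,r+p_n).
\]
It extends to a \emph{product} of rows by
\begin{equation}\label{eqproduct}
(x_1*\dots*x_n)(W_1*\dots*W_n)=\pm\,x_1W_1*\dots*x_nW_n,\qquad \emp_h\emp_{h'}=\emp_{h+h'}.
\end{equation}
Here the second row is cut so that the length of $W_i$ is the number of inputs of $x_i$, and $\pm$ is the Koszul sign. We put $UW=0$ if the length of $W$ is not the number of inputs of $U$. The axioms are
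\[
(xU)W=x(UW),\qquad \eta x=x=x(\eta*\dots*\eta),
\]
where a row of zero units means $\emp_0$.
\end{mydef}

The operad $\boxop$ of \cite[\S 2.3]{DHL} is the $\N^3$-coloured symmetric operad in sets presented by these operations and axioms. Its elements are called \emph{stackings}.

By \eqref{eqproduct} we have the interchange law
\begin{equation}\label{eqinterchange}
(U*U')(W*W')=(-1)^{|U'||W|}\,UW*U'W'
\end{equation}
whenever the heights match in $U*U'$ and in $W*W'$, and the length of $W$ is the number of inputs of $U$. Applying the axioms entry by entry, we see that the product of rows is associative. Its identity is the formal sum
\[
\one=\emp_0+\eta+\eta*\eta+\cdots.
\]

\subsection{Forests}\label{subforests}

We define trees and forests of non-thin boxes recursively, as formal expressions.
\begin{itemize}
\item A \emph{forest} is a row of trees with matching heights, possibly an empty row $\emp_h$.
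\item A \emph{tree} is either $\eta$, or an expression $x(W)$, where $x$ is a box of non-thin size $(p,n,r)$ and $W$ is a forest of length $n$. Its size is that of the composite $xW$.
\end{itemize}
Thus a forest is a planar forest with a box at each vertex and $\eta$ at each free input, together with a number $h$ for each box $x(\emp_h)$ without inputs. These numbers are the start values of \cite[\S 2.4]{DHL}. Forests are multiplied by grafting, that is, by \eqref{eqproduct} and the rules $\eta T=T$ and $x(U)W=x(UW)$. If we fill the boxes of a forest with elements of a box operad we get a row, and by the axioms this respects products and juxtapositions.

We call the terms of $\one$ the \emph{trivial} forests. We will use two observations.
\begin{enumerate}
\item[(F1)] Both heights of a non-trivial forest are positive. Indeed, $\eta$ has heights zero and every other tree has positive heights, so $\eta$ can only stand next to $\eta$.
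\item[(F2)] A forest is determined by its underlying planar forest of boxes and its left height. Indeed, the matching of heights determines the start values one by one, from left to right.
\end{enumerate}

The \emph{horizontal graph} $\Hor(W)$ of a forest has the boxes as vertices. Its left legs and right legs are ordered from bottom to top, and their numbers are the two heights of $W$. It is defined as follows.
\begin{itemize}
\item $\Hor(\eta)$ is empty, and $\Hor(\emp_h)$ consists of $h$ parallel wires.
\item $\Hor(U*W)$ is obtained by gluing, in order, the right legs of $\Hor(U)$ to the left legs of $\Hor(W)$.
\item For $x$ of size $(p,n,r)$, the graph $\Hor(x(W))$ is $\Hor(W)$ placed above a single vertex with $p$ left legs and $r$ right legs.
\end{itemize}
By induction on $U$, the graph $\Hor(UW)$ is $\Hor(W)$ placed above $\Hor(U)$, with no edges between them. We call $W$ \emph{connected} if $\Hor(W)$ has exactly one component. A wire without vertices counts as a component, so $\emp_1$ is connected. Trivial forests are not.

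\begin{example}
Let $f$ have size $(1,1,1)$ and let $t$ have size $(2,0,1)$. The forests $f(f(\eta))$ and $t(\emp_1)$ have two components each, while $f(f(\eta))*t(\emp_0)$ is connected.
\end{example}

\subsection{Layers}\label{sublayers}

\begin{prop}\label{proplayers}
Every non-trivial forest $W$ is, in exactly one way, a product $W_1\cdots W_m$ of connected forests.
\end{prop}

\begin{proof}
For existence we follow the recursive definition. We have $\emp_h=(\emp_1)^h$. The tree $x(U)$ is the product of the connected forest $x(\eta*\dots*\eta)$ and $U$. Now let $W=U*U'$, where $U$ and $U'$ have positive length and are already factorised. By (F1), the factors of $U$ divide the legs between $U$ and $U'$ into non-empty intervals, and so do the factors of $U'$. Cut at the division points common to both, and group the factors accordingly as $U=A_1\cdots A_m$ and $U'=A_1'\cdots A_m'$. By \eqref{eqinterchange},
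\[
W=(A_1*A_1')\cdots(A_m*A_m').
\]
Any two neighbouring legs between $A_i$ and $A_i'$ belong to the same factor on at least one side, and every factor of $A_i$ or $A_i'$ contains one of these legs. So $A_i*A_i'$ is connected.

For uniqueness, note that the graphs $\Hor(W_i)$ must be the components of $\Hor(W)$, listed from the bottom. So $W$ determines the set of boxes and the left height of each $W_i$. Cutting the planar forest underlying $W$ along these sets of boxes gives the planar forests underlying the $W_i$. Now apply (F2).
\end{proof}

\section{Higher Gerstenhaber brackets}\label{parbrackets}

In \S\ref{subtd} and \S\ref{subbraces} we recall the operad $\boxop_{\td}$ and the braces $P_n$. The heart of the proof is \S\ref{subQ}, where we construct a square-zero derivation. In \S\ref{submorphism} we read off the $\Linf$-relations from it.

\subsection{The operad $\boxop_{\td}$}\label{subtd}

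For $c=(p,q,r)$, put $\nu(c)=0$ if $c$ is thin and $\nu(c)=1$ otherwise, and let
\[
\dd(c)=p-r+q-1,\qquad \td(c)=\dd(c)+\nu(c).
\]
The function $\dd$ is additive under composition. To $S\in\boxop(c_1,\dots,c_n;c)$ we attach a symbol $S^{\td}$ of degree
\[
\td(c)-\sum_i\td(c_i)=\nu(c)-\sum_i\nu(c_i).
\]
In each degree, $\boxop_{\td}(n)$ consists of the sums of such symbols having finitely many terms for each $(c_1,\dots,c_n;c)$. Composition is given by
\[
S^{\td}\circ_iS'^{\td}=(-1)^{|S'^{\td}|\sum_{j<i}\td(c_j)}(S\circ_iS')^{\td},
\]
and permutations act with the Koszul sign for the degrees $\td(c_i)$.

These are the signs with which the maps $e_{c_1}\otimes\dots\otimes e_{c_n}\mapsto e_c$ compose and permute, where $e_c$ is a symbol of degree $\td(c)$. Hence, for any box operad $B$, the $S^{\td}$ act on $\Tot(B)=\bigoplus_c e_c\otimes B(c)$, compatibly with compositions and permutations, by
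\begin{equation}\label{eqaction}
S^{\td}(e_{c_1}y_1,\dots,e_{c_n}y_n)=(-1)^{\sum_{i<j}|y_i|\td(c_j)}\,e_c\,S(y_1,\dots,y_n).
\end{equation}

In Appendix \ref{appsign} we construct a box operad $\Lambda$ with $\Lambda(c)=\Bbbk\lambda_c$ and $|\lambda_c|=\dd(c)$, for which
\begin{equation}\label{eqdsign}
S(\lambda_{c_1},\dots,\lambda_{c_n})=(-1)^{S^{\dd}}\lambda_c
\end{equation}
is the desuspended sign of \cite[\S A.1]{DHL}. For a stacking without semi-thin boxes, the thin desuspended sign of \cite[\S A.2]{DHL} is
\begin{equation}\label{eqtdsign}
(-1)^{S^{\td}}=(-1)^{S^{\dd}+n+\sum_{i<j}\td(c_i)\nu(c_j)}.
\end{equation}

\subsection{Higher Gerstenhaber braces}\label{subbraces}

\begin{mydef}\label{deftq}
The \emph{thin-quadratic} stackings are the following, with boxes numbered in the order in which they are written:
\begin{enumerate}
\item[(I)] $x(\eta*\dots*y*\dots*\eta)$, with $x$ and $y$ thin;
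\item[(II)] $x(\eta*\dots*y*\dots*\eta)$, with $x$ non-thin and $y$ thin;
\item[(III)] $x(W)$, with $x$ thin and $W$ a connected forest.
\end{enumerate}
For $n\geq1$, the \emph{$n$-th brace} and the \emph{$n$-th bracket} are the elements of degree $2-n$
\[
P_n=\sum_S(-1)^{S^{\td}}S^{\td},\qquad L_n=\sum_{\sigma\in\Sigma_n}(-1)^\sigma P_n^\sigma,
\]
where $S$ runs over the thin-quadratic stackings of $n$ boxes.
\end{mydef}

For $n\geq2$ these are the three types and the braces of \cite[\S 3.3]{DHL}. For $n=1$ the only stacking is $x(\emp_1)$, with input size $(0,0,0)$ and output size $(1,0,1)$.

The left height of a connected forest other than $\emp_1$ is at most the sum of the left heights of its boxes. So by (F2), only finitely many thin-quadratic stackings have prescribed input sizes.

\begin{remark}
The definition in \cite{DHL} asks for standard order, no semi-thin boxes, degree $2-n$, and two horizontal components. This gives the list above, because the bottom box and each thin box form components by themselves. If the output is thin, then all boxes are thin and we are in type I. Otherwise the degree forces exactly one thin box. If it is the bottom box we are in type III. If not, both components are accounted for and we are in type II.
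\end{remark}

\subsection{A square-zero derivation}\label{subQ}

Let $F$ be the free box operad with one generator $y_c$ of degree $1-\td(c)$ for every thin or non-thin size $c$. Let $B=\Lambda\otimes F$, the tensor product being taken size by size, and put
\[
x_c=\lambda_c\otimes y_c,\qquad a=\sum_{c\text{ thin}}x_c,\qquad \phi=\sum_{c\text{ non-thin}}x_c,\qquad \ha=\one*a*\one .
\]
Then $a$ and $\ha$ have degree $1$, and $\phi$ has degree $0$.

Infinite sums are understood as follows. The \emph{shape} of a monomial row consists of its multiset of generators, its length and its two heights; these determine its number of inputs. We allow sums with finitely many terms of each shape, and we complete $F$ and $\Tot(F)$ in the same way. Under product or juxtaposition, a given shape arises from only finitely many pairs of shapes. So both operations extend to such sums.

Let $\Phi$, $E$ and $C$ be the sums of all trees, all forests and all connected forests respectively, each box of size $c$ being filled with $x_c$. They have degree $0$. The definition of trees and forests says that
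\begin{equation}\label{eqrec}
E=\sum_{h\geq0}\emp_h+\Phi+\Phi*\Phi+\cdots,\qquad \Phi=\eta+\phi E .
\end{equation}
Proposition \ref{proplayers} says that $E=\one+C+C^2+\cdots$, so that
\begin{equation}\label{eqgeom}
E^{-1}=\one-C .
\end{equation}

The sums of $S(x_{c_1},\dots,x_{c_n})$ over the stackings $S$ of type I, II and III are respectively $a\ha$, $\phi\ha$ and $aC$. The first is thin and the other two are non-thin. Since $F$ is free, it therefore has a unique derivation $Q$ of degree $1$ whose extension $\mathrm{id}\otimes Q$ to $B$ satisfies
\begin{equation}\label{eqQ}
Qa=-a\ha,\qquad Q\phi=\phi\ha-aC .
\end{equation}
It is defined on our infinite sums because only finitely many thin-quadratic stackings have prescribed input sizes. On rows, $Q$ is a derivation for both product and juxtaposition, with $Q\eta=Q\emp_h=0$.

\begin{lemma}\label{lemkey}
We have $Q\ha=-\ha\ha$ and $QC=C\ha-\ha C$.
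\end{lemma}

\begin{proof}
In $\ha\ha$, the terms in which one copy of $a$ lands on the other add up to $\one*a\ha*\one=-Q\ha$. Each row with two copies of $a$ in different entries occurs twice, with opposite signs by \eqref{eqinterchange}. This proves the first equation.

For the second, consider $D=QE+\ha E-E\ha$. By \eqref{eqrec}, $E$ is the sum of all rows of $\Phi$'s, so
\[
QE=E*Q\Phi*E,\qquad \ha E=E*aE*E,\qquad E\ha=E*\Phi\ha*E .
\]
Indeed, $Q$ acts on one entry of a row. Multiplying by $\ha$ on the left puts $a$ below one block of consecutive entries, which may be empty. Multiplying on the right puts $a$ on top of one entry. As $a$ is thin, none of these operations changes the heights at the ends of the part concerned.

Thus $D=E*Z*E$ with $Z=Q\Phi+aE-\Phi\ha$. Substituting $\Phi=\eta+\phi E$ and using \eqref{eqQ} and \eqref{eqgeom}, we find
\begin{align*}
Z&=(\phi\ha-aC)E+\phi\,QE+aE-a-\phi E\ha\\
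&=\phi D+a(\one-C)E-a\\
&=\phi D .
\end{align*}
So $D=E*\phi D*E$. Every term of $\phi$ contains a generator, so induction on the number of generators gives $D=0$. Finally,
\[
QC=-Q(E^{-1})=E^{-1}(QE)E^{-1}=\ha E^{-1}-E^{-1}\ha=C\ha-\ha C. \qedhere
\]
\end{proof}

\begin{prop}\label{propQ}
We have $Q^2a=0$ and $Q^2\phi=0$.
\end{prop}

\begin{proof}
By \eqref{eqQ} and Lemma \ref{lemkey},
\begin{align*}
Q^2a&=-(Qa)\ha+a\,Q\ha=a\ha\ha-a\ha\ha=0,\\
Q^2\phi&=(Q\phi)\ha+\phi\,Q\ha-(Qa)C+a\,QC\\
&=(\phi\ha-aC)\ha-\phi\ha\ha+a\ha C+a(C\ha-\ha C)=0. \qedhere
\end{align*}
\end{proof}

\subsection{The morphism $\Linf\to\boxop_{\td}$}\label{submorphism}

For $n\geq 1$, put
\[
R_n=\sum_{\substack{k+l=n+1\\ k,l\geq1}}\ \sum_{j=1}^k(-1)^{(k-1)l+(j-1)(l-1)}P_k\circ_jP_l .
\]
The antisymmetrisation of $R_n$ is the $n$-th generalised Jacobi expression in the brackets $L_k$, written out in terms of the braces. As in \cite{DHL}, we call a sequence of operations \emph{$\Linf$-admissible} if these expressions vanish.

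\begin{theorem}\label{thmmain}
The braces $(P_n)_{n\geq1}$ are $\Linf$-admissible: for every $n\geq1$ we have
\[
\sum_{\sigma\in\Sigma_n}(-1)^\sigma R_n^\sigma=0\qquad\text{in }\boxop_{\td}(n).
\]
\end{theorem}

\begin{proof}
Write $e_c=s^{\nu(c)}\lambda_c$ with $|s|=1$. This identifies $\Tot(F)$ with $B$, the non-thin part being shifted by $s$. Let $Q$ act on $\Tot(F)$ as $\mathrm{id}\otimes Q$, so that $Qs=-sQ$. Consider the element of degree $1$
\[
\alpha=a-s\phi=\sum_c(-1)^{\nu(c)}e_cy_c .
\]
By Proposition \ref{propQ}, $Q^2\alpha=0$.

We first express $Q\alpha$ through the braces. Let $S\in\boxop(c_1,\dots,c_n;c)$ be thin-quadratic. By \eqref{eqdsign},
\[
S(x_{c_1},\dots,x_{c_n})=(-1)^{S^{\dd}+\sum_{i<j}|y_{c_i}|\dd(c_j)}\,\lambda_c\otimes S(y_{c_1},\dots,y_{c_n}).
\]
Compare this with \eqref{eqaction} and \eqref{eqtdsign}. Since $\td(c_i)+|y_{c_i}|=1$, each pair $i<j$ contributes $\nu(c_j)$ to the difference of the exponents. The coefficients of $\alpha$ contribute one more $\nu(c_j)$ for each $j$. Hence
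\[
(-1)^{S^{\td}}S^{\td}(\alpha,\dots,\alpha)=(-1)^{n+\sum_jj\,\nu(c_j)}\,s^{\nu(c)}S(x_{c_1},\dots,x_{c_n}).
\]
Modulo $2$, the exponent on the right is $0$ in type I, $1$ in type II, and $\binom n2+1$ in type III. Summing over $S$ gives
\begin{equation}\label{eqMC}
\sum_{n\geq1}(-1)^{\binom n2}P_n(\alpha,\dots,\alpha)=-a\ha+s(\phi\ha-aC)=Q\alpha .
\end{equation}

Next we apply $Q$ to \eqref{eqMC}. It is an odd derivation for the operations \eqref{eqaction}, and $P_k$ has the parity of $k$. So
\begin{align*}
0=Q^2\alpha&=\sum_{k,j}(-1)^{\binom k2+k+j-1}P_k(\underbrace{\alpha,\dots,\alpha}_{j-1},Q\alpha,\alpha,\dots,\alpha)\\
&=\sum_{k,l,j}(-1)^{\binom k2+\binom l2+k+(j-1)(l-1)}(P_k\circ_jP_l)(\alpha,\dots,\alpha).
\end{align*}
For $n=k+l-1$ we have $\binom n2=\binom k2+\binom l2+(k-1)(l-1)$. The part of this sum with $n$ generators is therefore $-(-1)^{\binom n2}R_n(\alpha,\dots,\alpha)$, and we conclude that $R_n(\alpha,\dots,\alpha)=0$.

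Finally, fix the output size $c$ and a multiset of $n$ input sizes, none of them semi-thin; $R_n$ has no other components. The corresponding part of the free algebra $F$ is the module of coinvariants
\[
\Big(\bigoplus_{(c_1,\dots,c_n)}\Bbbk\boxop(c_1,\dots,c_n;c)\otimes y_{c_1}\otimes\dots\otimes y_{c_n}\Big)_{\Sigma_n},
\]
the sum running over the orderings of the multiset. Since $\alpha$ is odd, the map $X\mapsto X(\alpha,\dots,\alpha)$ identifies these, up to the factor $e_c$, with the coinvariants of the action $X\mapsto(-1)^\sigma X^\sigma$ on the corresponding part of $\boxop_{\td}(n)$. So this part of $R_n$ is a sum of elements $X-(-1)^\sigma X^\sigma$, and antisymmetrisation kills each of them.
\end{proof}

Let $P_n^+$ and $L_n^+$ be the parts of $P_n$ and $L_n$ having no input of size $(0,0,0)$. In particular $P_1^+=0$.

\begin{cor}\label{cormain}\leavevmode
\begin{enumerate}
\item The formula $\partial X=(-1)^{|X|}\sum_jX\circ_jP_1-P_1\circ_1X$ defines a differential on $\boxop_{\td}$, and $l_n\mapsto L_n$ $(n\geq2)$ is a morphism of dg operads $\Linf\to(\boxop_{\td},\partial)$.
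\item On every component with no input of size $(0,0,0)$, the identity \eqref{eqmain} holds with $k,l\geq2$. The sequence $(P_n^+)_{n\geq2}$ is $\Linf$-admissible, and $l_n\mapsto L_n^+$ is a morphism of dg operads $\Linf\to\boxop_{\td}$ for the zero differential.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Up to sign, $\partial$ is the commutator with $P_1$, and $P_1\circ_1P_1=R_1=0$. For $n\geq2$, the terms of $R_n$ with $k=1$ or $l=1$ add up to $-\partial P_n$. So Theorem \ref{thmmain} says that $\partial L_n$ is the left-hand side of \eqref{eqmain} with $k,l\geq2$, which is the image of the differential of $l_n$.

(2) A thin-quadratic stacking with output size $(0,0,0)$ is of type I, and its upper box has size $(0,0,0)$. So a composite of two thin-quadratic stackings has an input of that size if and only if one of the two has. The part of $R_n$ with no such input is thus obtained by replacing every $P_k$ with $P_k^+$.
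\end{proof}

\section{The unary brace}\label{parunary}

In this section we show that $P_1$ cannot be dropped from Theorem \ref{thmmain}, and we locate it in the application to prestacks. With zero differential, the case $n=3$ of \eqref{eqmain} is the Jacobi identity for $L_2$. The following example violates this identity, whatever signs are attached to the stackings.

\begin{example}\label{exfail}
Let $\Bbbk\neq0$ and $A=\Bbbk b\oplus\Bbbk u$. Put $B(p,q,r)=\Hom(A^{\otimes q},A)$, with the usual composition of multilinear maps, which ignores the heights. Consider
\begin{itemize}
\item $b\in B(0,0,0)$;
\item $m\in B(0,2,0)$, with $m(b,u)=b$ and all other products of basis elements zero;
\item $f\in B(1,1,1)$, with $f(u)=u$ and $f(b)=0$.
\end{itemize}
Then $L_2(m,f)=\pm f\circ m=0$ and $L_2(b,f)=\pm f(b)=0$. Since $m(-,b)=0$, we have $L_2(m,b)=\pm g$, where $g=m(b,-)\in B(0,1,0)$. As $f\circ g=0$ and $g\circ f=g$, it follows that
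\[
L_2(L_2(m,b),f)=\pm\,g\circ f\neq0\qquad\text{in }B(1,1,1).
\]
So exactly one term of the Jacobi identity is non-zero. In Theorem \ref{thmmain} it is cancelled by $P_3(m,P_1b,f)$.
\end{example}

\begin{remark}
The elements $b$, $m$ and $f$ lie in the Gerstenhaber--Schack object $\mathbf C_{GS}$ of \cite[\S 4.2]{DHL}, for the one-object quiver $A$ on the terminal category. So the correction is needed there too. On $\mathbf C_{GS}$, the brace $P_1$ maps $\mathbf C^{0,0}_{GS}$ to $\mathbf C^{1,0}_{GS}$ and vanishes on all other components. The Maurer--Cartan equation only involves inputs from $\mathbf C^{0,2}_{GS}\oplus\mathbf C^{1,1}_{GS}\oplus\mathbf C^{2,0}_{GS}$. Hence $P_1$ does not affect the description of lax prestacks as Maurer--Cartan elements in \cite[\S 4.3]{DHL}.
\end{remark}

\appendix

\section{The desuspended sign}\label{appsign}

In \cite[\S A.1]{DHL}, the sign $(-1)^{S^{\dd}}$ is prescribed on the generators of $\boxop$. It is $1$ on $\eta$. On the composition of a box $(p,n,r)$ with a row of boxes $(p_{i-1},q_i,p_i)$, its exponent is
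\begin{equation}\label{eqgensign}
\sum_{i=1}^n(q_i-1)(n-i)\;+\;(p_0+p_n)r\;+\;\sum_{i=1}^n(q_i-1)(p-r+p_0-p_{i-1}).
\end{equation}
The three summands are called there the vertical, horizontal and shuffle signs. The sign is extended multiplicatively to composites, and by the Koszul rule for the degrees $\dd(c_i)$ to permutations. The structure constants \eqref{eqdsign} of a box operad of rank one obey these two rules automatically. So the next lemma proves that the sign is well defined and that it satisfies \eqref{eqdsign}.

\begin{lemma}
There is a box operad $\Lambda$ with $\Lambda(c)=\Bbbk\lambda_c$, $|\lambda_c|=\dd(c)$ and $\eta=\lambda_{(0,1,0)}$, whose composition is given on basis elements by the sign with exponent \eqref{eqgensign}.
\end{lemma}

\begin{proof}
Let $K=\Bbbk\kappa$ with $|\kappa|=1$. Put
\[
\Lambda^v(p,q,r)=\Hom(K,K^{\otimes q}),\qquad \Lambda^h(p,q,r)=\Hom(K^{\otimes r},K^{\otimes p}),
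\]
with the compositions
\begin{align*}
v(v_1*\dots*v_n)&=(-1)^{|v|\sum_i|v_i|}(v_1\otimes\dots\otimes v_n)\circ v,\\
h(h_1*\dots*h_n)&=h\otimes(h_1\circ\dots\circ h_n).
\end{align*}
For an empty row of height $p_0$, the composite $h_1\circ\dots\circ h_n$ is the identity of $K^{\otimes p_0}$. The first is the coendomorphism operad of $K$, regarded as a box operad by ignoring the heights. The second is a box operad by the interchange law for $\otimes$ and $\circ$. As $\boxop$ is an operad in sets, $\Lambda=\Lambda^v\otimes\Lambda^h$ is a box operad too.

Let $\lambda_{(p,q,r)}$ be the tensor product of the maps $\kappa\mapsto\kappa^{\otimes q}$ and $\kappa^{\otimes r}\mapsto\kappa^{\otimes p}$, which have degrees $q-1$ and $p-r$. Composing these basis elements produces three Koszul signs:
\begin{itemize}
\item the exponent $\sum_i(q_i-1)\big((n-1)+(i-1)\big)$ in $\Lambda^v$;
\item the exponent $(p_0-p_n)r$ in $\Lambda^h$;
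\item the exponent $\sum_i(q_i-1)(p-r+p_0-p_{i-1})$, from moving each $v_i$ past $h,h_1,\dots,h_{i-1}$.
\end{itemize}
Modulo $2$, these are the three summands of \eqref{eqgensign}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} S.~Barmeier and Y.~Fr\'egier, \emph{Deformation-obstruction theory for diagrams of algebras and applications to geometry}, arXiv:1806.05142.

\bibitem{CS} G.~S.~H.~Cruttwell and M.~A.~Shulman, \emph{A unified framework for generalized multicategories}, Theory Appl. Categ. \textbf{24} (2010), 580--655.

\bibitem{DPP} R.~Dawson, R.~Par\'e and D.~Pronk, \emph{Paths in double categories}, Theory Appl. Categ. \textbf{16} (2006), 460--521.

\bibitem{DHL22} H.~Dinh Van, L.~Hermans and W.~Lowen, \emph{Operadic structure on the Gerstenhaber--Schack complex for prestacks}, Selecta Math. (N.S.) \textbf{28} (2022), Paper No.~47.

\bibitem{DHL} H.~Dinh Van, L.~Hermans and W.~Lowen, \emph{Box operads and higher Gerstenhaber brackets}, arXiv:2305.20036.

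\bibitem{DL} H.~Dinh Van and W.~Lowen, \emph{The Gerstenhaber--Schack complex for prestacks}, arXiv:1508.03792.

\bibitem{FMY} Y.~Fr\'egier, M.~Markl and D.~Yau, \emph{The $L_\infty$-deformation complex of diagrams of algebras}, arXiv:0812.2981.

\bibitem{FZ} Y.~Fr\'egier and M.~Zambon, \emph{Simultaneous deformations of algebras and morphisms via derived brackets}, arXiv:1301.4864.

\bibitem{GV} M.~Gerstenhaber and A.~A.~Voronov, \emph{Homotopy $G$-algebras and moduli space operad}, Int. Math. Res. Not. (1995), no.~3, 141--153.

\bibitem{Haw} E.~Hawkins, \emph{Operations on the Hochschild bicomplex of a diagram of algebras}, Adv. Math. \textbf{428} (2023).

\bibitem{Her} L.~Hermans, \emph{A minimal model for prestacks and morphisms of operadic algebras via Koszul duality for box operads}, arXiv:2312.04185.

\bibitem{Lei} T.~Leinster, \emph{Higher operads, higher categories}, London Math. Soc. Lecture Note Ser. 298, Cambridge University Press, 2004.

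\bibitem{Sta} J.~Stasheff, \emph{The intrinsic bracket on the deformation complex of an associative algebra}, J. Pure Appl. Algebra \textbf{89} (1993), 231--235.

\end{thebibliography}

\end{document}
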